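# The number of rounds of parallel peeling below, inside and above the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of rounds that parallel peeling takes to find the $k$-core of a sparse random hypergraph, at every edge density. For a fixed density below the threshold, we replace the additive $O(1)$ in the theorem of Jiang, Mitzenmacher and Thaler by an explicit limit law supported on two consecutive values. We extend their formula, with a sharp second term, up to the critical window. Inside the window, where the known bounds were $n^{1/4-o(1)}$ and $n^{3/4+o(1)}$, we find the limit distribution. Above the window we find the leading constant. The maximum number of rounds along the sparse random hypergraph process is $n^{1/3+o(1)}$.

## 1. Introduction

Fix $k,r\ge2$ with $(k,r)\ne(2,2)$, and put $d=(k-1)(r-1)\ge 2$. Let $H$ be a uniformly random simple $r$-uniform hypergraph with $n$ vertices and $m=cn$ edges. The density $c=c(n)$ stays in a fixed compact subset of $(0,\infty)$.

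Set $H_0=H$. Obtain $H_{t+1}$ from $H_t$ by deleting all vertices of degree less than $k$, together with their edges. The number of rounds is $T=\min\{t:H_{t+1}=H_t\}$, and $H_T$ is the $k$-core. Define

$$q(x)=\Pr(\mathrm{Po}(x)\ge k-1),\qquad h(x)=\frac{x}{r\,q(x)^{r-1}},\qquad c_*=h(x_*)=\min_{x>0}h(x).$$

The threshold for a nonempty core is $c_*$ [12, 13]. We measure the distance from it by

$$\varepsilon=\log(c_*/c).$$

### Previous results

Let $\delta>0$ be any small constant. The best previous bounds that we know of are the following.

- **Fixed $c<c_*$.** Jiang, Mitzenmacher and Thaler [10] proved $T=\log\log n/\log d+O(1)$. They showed that the additive constant has order $\varepsilon^{-1/2}$ for small fixed $\varepsilon$. See also Gao [5].
- **Fixed $c>c_*$.** Here $T=\Theta(\log n)$, by Achlioptas and Molloy [1] and [10].
- **$\varepsilon\ge n^{-1/2+\delta}$.** Gao and Molloy [7] proved $T=\Omega(\varepsilon^{-1/2})$. Gao [6] proved $T=O(\varepsilon^{-1/2}\log(1/\varepsilon)+\log\log n)$.
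- **$\varepsilon\le -n^{-1/2+\delta}$.** Here $T=\Theta(|\varepsilon|^{-1/2}\log n)$ [7].
- **$|\varepsilon|\le n^{-1/2+\delta}$.** Here $T=\Omega(n^{1/4-\delta/2})$ [7] and $T=O(n^{3/4+\delta})$ [6].

### New results

Define

$$\gamma=x_*-k+1+\frac1{r-1},\qquad \kappa=\sqrt{2/\gamma},\qquad \sigma^2=(r-1)^2\Big(\frac1{q(x_*)}-1\Big)-\frac1{c_*}.$$

We will see that $\gamma$ and $\sigma^2$ are positive. Let $\bar x_0=rc$ and $\bar x_{t+1}=rc\,q(\bar x_t)^{r-1}$.

**Theorem 1 (below the window).** *Suppose $\varepsilon\sqrt n\to+\infty$, and put*
$$\bar T=\frac{\log\log n}{\log d}+\frac{\pi\kappa}{\sqrt\varepsilon}.$$

*(a) $T=\bar T+O_P(1+n^{-1/2}\varepsilon^{-3/2})$. If $n\varepsilon^3\to\infty$, then with high probability $|T-\bar T|$ is at most a constant.*

*(b) If $n\varepsilon^3\to0$, then $\sqrt{n\varepsilon^3}\,(T-\bar T)\Rightarrow N(0,\pi^2\kappa^2\sigma^2/4)$.*

*(c) If $n\varepsilon^3/\log^2n\to\infty$, in particular if $c<c_*$ is fixed, then*
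$$\sup_{t\ge0}\Big|\Pr(T\le t+1)-\exp\big(-n\bar x_t^{\,k}/k!\big)\Big|\to0 .$$
*Consequently $T$ is concentrated on two consecutive integers.*

**Theorem 2 (inside the window).** *Suppose $\varepsilon\sqrt n\to s_0\in\mathbb R$, and let $G\sim N(s_0,\sigma^2)$. Then*
$$\left(\frac{T\,\mathbf 1\{\text{core empty}\}}{n^{1/4}},\ \frac{T\,\mathbf 1\{\text{core nonempty}\}}{n^{1/4}\log n}\right)\Rightarrow\left(\frac{\pi\kappa\,\mathbf 1\{G>0\}}{\sqrt{|G|}},\ \frac{\kappa\,\mathbf 1\{G<0\}}{8\sqrt{|G|}}\right).$$

**Theorem 3 (above the window).** *Suppose $\varepsilon\sqrt n\to-\infty$. Let $x_c$ be the larger root of $h(x)=c$, and put $\phi=(r-1)x_cq'(x_c)/q(x_c)\in(0,1)$. Then*
$$T=\frac{\log(n|\varepsilon|^{3/2})}{\log(1/\phi)}+O_P\big(|\varepsilon|^{-1/2}+n^{-1/2}|\varepsilon|^{-3/2}\log n\big).$$
*The error has smaller order than the main term. For fixed $c>c_*$, this gives $T=\log n/\log(1/\phi)+O_P(1)$.*

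Every sequence $c(n)$ has a subsequence covered by one of these three theorems.

**Theorem 4 (the slowest density).** *Let $H(0)\subset H(1)\subset\cdots$ be the process that adds uniformly random new edges one at a time. Let $m_*$ be the first index with a nonempty core, and fix $c_1>c_*$. With high probability,*
$$\frac{n^{1/3}}{\log n}\le T(H(m_*-1))\le\max_{m\le c_1n}T(H(m))=O(n^{1/3}\log^2n).$$

We do not claim that the logarithmic factors in Theorem 4 are sharp.

### Method and related work

We represent the parallel rounds exactly as a one-dimensional recursion with a small, slowly varying random perturbation. The random labels that we use follow Kim's cut-off line method [11] and the approach of Janson and Luczak [8]. The allocation model and the branching-process view of light vertices also appear in [6, 7].

The Gaussian location of the threshold is known for graphs [8] and for $k=2$ [4]. We derive what we need directly. For $r=2$ and $k=3,4$, our formula gives $c_*^2\sigma^2\approx0.763$ and $0.885$, matching the variances computed in [8].

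The exponents $1/2$, $1/4$ and $1/3$ were predicted for core pruning and related cascades in the physics literature [2, 3, 15]. A formula of the same type as $\bar T$ is known for bootstrap percolation on $G(n,p)$ [9].

**Conventions.** "Whp" means with probability $1-o(1)$. "Wvhp" means with probability $1-O(n^{-A})$ for every $A$, uniformly in $m$. A statement holds whp *on* an event $\mathcal E$ if the probability that $\mathcal E$ holds and the statement fails tends to zero. The letters $b,C$ denote positive constants that may change between occurrences.

## 2. The deterministic recursion

Put
$$g(y)=\log\big(h(x_*e^{-y})/c_*\big),\qquad \Phi_a(y)=y+g(y)+a.$$
The sequence $\bar y_t=\log(x_*/\bar x_t)$ satisfies
$$\bar y_{t+1}=\Phi_\varepsilon(\bar y_t),\qquad \bar y_0=\varepsilon+(r-1)\log q(x_*).$$
Thus $\bar y_0$ is negative and bounded away from zero when $\varepsilon$ is small.

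**Lemma 1.** *We have $g''>0$, $0<1+g'<d$, $g(0)=g'(0)=0$ and $g''(0)=\gamma$. For $y\ge0$, $g(y)=(d-1)y+O(1)$. In particular, $\Phi_a$ is increasing and $d$-Lipschitz.*

*Proof.* With $x=x_*e^{-y}$,
$$1+g'(y)=\frac{(r-1)xq'(x)}{q(x)}=\frac{d\,\Pr(\mathrm{Po}(x)=k-1)}{q(x)}=d\Big/\sum_{j\ge0}\frac{(k-1)!\,x^j}{(k-1+j)!}.\tag{1}$$
As a function of $y$, this increases from $0$ to $d$ with positive derivative. So the minimizer $x_*$ is unique and $g(0)=g'(0)=0$.

The logarithmic derivative of (1) in $y$ is $x-k+1+xq'(x)/q(x)$, which equals $\gamma$ at $y=0$. The estimate for $y\ge 0$ follows from $q(x)\asymp x^{k-1}$ on $(0,x_*]$. ∎

**Lemma 2.** *Fix $0<\delta<B$. Uniformly for $0<a\le B$, an orbit of $\Phi_a$ started in $[-B,-\delta]$ first exceeds any given level in $[\delta,B]$ after $\pi\kappa a^{-1/2}+O(1)$ steps.*

*Proof.* Let the orbit up to that time be $u_0,\dots,u_N$. Write $v=g+a$ and $v_t=v(u_t)=u_{t+1}-u_t$. For $0\le s\le1$,
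$$v(u_t+sv_t)/v_t=1+sg'(u_t)+O(v_t).$$
By convexity this ratio is at least $\min(1,1+g'(u_t))$, which is bounded away from zero. Also $g'(u_t)^2=O(v_t)$. Hence
$$\int_{u_t}^{u_{t+1}}\frac{dy}{v(y)}=1-\tfrac12g'(u_t)+O(v_t),\qquad \log\frac{v_{t+1}}{v_t}=g'(u_t)+O(v_t).$$
We have $\sum_{t<N} v_t=O(1)$ and $v_0,v_N\asymp1$. Summing gives $N=\int_{u_0}^{u_N}dy/v(y)+O(1)$.

Put $Q=a+\gamma y^2/2$. On the range of integration $v\asymp Q$, and
$$\frac1v=\frac1Q-\frac{v-Q}{Q^2}+\frac{(v-Q)^2}{Q^2v}=\frac1Q-\frac{g'''(0)y^3}{6Q^2}+O(1).$$
The odd term integrates to zero on $[-\delta,\delta]$, and the rest of the range contributes $O(1)$. Finally, $\int_{\mathbb R}dy/Q=\pi\kappa a^{-1/2}$. ∎

We will use one more elementary fact.

**(D)** Let $0<\lambda=O(1)$. A sequence in $[-B,B]$ with $u_{t+1}-u_t\ge b(u_t^2+\lambda^2)$ has $O(1/\lambda)$ terms.

Indeed, $O(1/\lambda)$ terms have $|u_t|\le\lambda$. Each of the $O(\log(2+1/\lambda))$ ranges $2^j\lambda<|u_t|\le2^{j+1}\lambda$ contains $O(1+2^{-j}/\lambda)$ terms.

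## 3. An exact construction of the rounds

Put $rm$ points independently and uniformly into the $n$ vertices, and partition the points uniformly into blocks of size $r$. The blocks are the edges of a multihypergraph $H^*$. The degree of a vertex is its number of points.

Conditioned on being simple, $H^*$ has the law of $H$. It is simple with probability $\prod_{i<m}((n)_r-r!\,i)/n^r\ge b$, where $(n)_r$ is the falling factorial. Therefore all whp, wvhp, $O_P$ and $o_P$ statements pass from $H^*$ to $H$. We work with $H^*$ and transfer distributional limits separately.

A point of $H_t$ is *heavy* if its vertex has degree at least $k$ in $H_t$, and *light* otherwise. Let $M_t,D_t,L_t$ be the numbers of all, heavy and light points. A block survives a round exactly when all its points are heavy. Note that:

- $T$ differs by at most one from $\min\{t:L_t=0\}$;
- if the core is empty, then $T=1+\min\{t:D_t=0\}$.

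### Labels

Give the vertices independent rate-one Poisson processes. Let $N_v(x)$ count the arrivals at $v$ in $(0,x)$. Let $x_0$ be the time of the $(rm+1)$st arrival overall. Take the earlier arrivals, named in random order, as the point set $P_0$. The *label* of a point is its arrival time.

Given $P_t$ and $x_t$, proceed as follows, using fresh randomness in steps 1 and 3.

1. Draw $M_{t+1}$ with the law of the number of points in all-heavy blocks of a uniform partition of $P_t$.
2. Let $P_{t+1}$ consist of the $M_{t+1}$ heavy points with the smallest labels. Let $x_{t+1}$ be the smallest label of a discarded heavy point, or $x_t$ if there is none.
3. Partition $P_t\setminus P_{t+1}$ uniformly, subject to each block containing a light point.

Points that are never discarded are partitioned uniformly at the end. Let $\mathcal F_t$ be generated by the allocation of points to vertices, the pairs $(P_s,x_s)$ for $s\le t$, and the blocks outside $P_t$.

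By induction, given $\mathcal F_t$, the labels of $P_t$ are independent and uniform on $(0,x_t)$. So, given its size, $P_{t+1}$ is a uniform subset of the heavy points. The union of the all-heavy blocks of a uniform partition has the same law. Given that union, the partitions inside and outside it are independent and uniform, subject to the constraint in step 3.

Thus the construction generates $H^*$, the set $P_t$ is the point set of $H_t$, and the partition of $P_t$ is uniform given $\mathcal F_t$.

### Exact identities

For $u\le x<\infty$, define
$$D(u,x)=\sum_vN_v(u)\mathbf 1\{N_v(x)\ge k\},\qquad \rho(u,x)=\log\frac{D(u,x)}{nu\,q(x)}.$$
For $x=\infty$, omit the indicator and put $q(\infty)=1$. Then $\mathbb ED(u,x)=nu\,q(x)$. With $x_{-1}=\infty$, the construction gives
$$D_t=D(x_t,x_t),\qquad M_t=D(x_t,x_{t-1}).\tag{2}$$

While the quantities inside the logarithms are positive, set
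$$p_t=\frac{D_t}{M_t},\qquad \ell_t=-(r-1)\log p_t,\qquad y_t=\log\frac{x_*}{x_t},\qquad \Gamma_t=\log\frac{x_t^{\,r}}{rc\,(M_t/n)^{r-1}},$$
$$\alpha_t=\log\frac{x_{t+1}}{x_t}-\log\frac{M_{t+1}}{D_t},\qquad \beta_t=\log\frac{M_{t+1}}{M_tp_t^{\,r}}.$$
Put $\beta_t=-\infty$ if $M_{t+1}=0$. Direct substitution gives
$$y_{t+1}=y_t+\ell_t-\alpha_t-\beta_t,\qquad \Gamma_{t+1}=\Gamma_t+r\alpha_t+\beta_t,\tag{3}$$
$$\ell_t=g(y_t)+\varepsilon+W_t,\qquad\text{where } W_t=-\Gamma_t-(r-1)\rho(x_t,x_t).\tag{4}$$
Also $\Gamma_0=r\log(x_0/(rc))$.

Finally, let $n_k(x)=\#\{v:N_v(x)=k\}$, so that $H_t$ has $n_k(x_t)$ vertices of degree exactly $k$. Define
$$\mu_t=dk\,n_k(x_t)/D_t.$$

### Empirical estimates

Fix a compact interval $I\subset(0,\infty)$ containing $x_*$.

**(E1)** On $\{u\in I,\ x\in I\cup\{\infty\},\ u\le x\}$, the process $\sqrt n\,\rho(u,x)$ is uniformly $O_P(1)$ and asymptotically equicontinuous.

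The summands of $D(u,x)$ are monotone in both parameters. A grid of mesh $\delta$ therefore gives $O(\delta^{-2})$ brackets of $L^2$-width $O(\sqrt\delta)$. A class with finite $L^2$ bracketing entropy integral is Donsker [14, Theorem 19.5], and (E1) follows by taking logarithms.

**(E2)** Wvhp, for all $x\in I$, both $\rho(x,x)$ and $n_k(x)/n-\Pr(\mathrm{Po}(x)=k)$ are $O(n^{-1/2}\log n)$, and
$$\rho(x,x)-\rho(x_*,x_*)=O\big(\sqrt{\delta/n}\,\log n\big),\qquad\text{where }\delta=\max(|x-x_*|,n^{-1/3}).$$

To see this, apply Bernstein's inequality on a grid of mesh $1/n$ and interpolate by monotonicity. (The function $n_k$ is a difference of two monotone counts.) For the last bound, each summand of $D(x,x)-D(x_*,x_*)$ is at most $k$ times a $\mathrm{Po}(|x-x_*|)$ variable in absolute value.

### One round

**Lemma 3.** *Condition on $\mathcal F_t$ with $D_t>0$. Drop the index $t$, and use primes for time $t+1$.*

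*(a) We have $\mathbb EM'=Mp^r(1-O(L/(DM)))$, $\mathbb EM'\le Mp^r$ and $\operatorname{Var}M'\le r\,\mathbb EM'$. Given $M'$, the variable $\log(x/x')$ has the law of $\sum_{i=M'+1}^DE_i/i$, with $E_i$ independent standard exponentials. Also $\mathbb E[x'\mid M']=x(M'+1)/(D+1)$.*

*Suppose now that $D\ge\eta_0n$ for a fixed $\eta_0>0$, so that $\ell\asymp L/n$.*

*(b) We have $\Pr(\beta<-1)\le e^{-bn}$. For $X=\max(\beta,-1)$ and for $X=\alpha\mathbf 1\{\beta\ge-1\}$,*
$$\mathbb Ee^{uX}\le\exp(Cu^2\ell/n)\qquad(1\le|u|\le n^{0.9}).$$

*(c) We have $\mathbb EL'=(\mu+O(\ell))L$ and $\operatorname{Var}L'=O(L)$. Moreover, $L'$ is stochastically dominated by*
$$(k-1)\,\mathrm{Bin}\big((r-1)L,\ \min\{1,(\mu+C\ell)/d\}\big).$$

*Proof.* (a) A given block is all-heavy with probability
$$\frac{(D)_r}{(M)_r}=p^r\prod_{i<r}\Big(1-\frac{iL}{D(M-i)}\Big).$$
These events are pairwise negatively correlated. The statements about $x'$ are the standard formulas for uniform order statistics.

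For (b) and (c) we use the following form of Azuma's inequality. Suppose $f$ is a function of a uniform $j$-subset, and exchanging one element changes $f$ by at most $A$. Then $\operatorname{Var}f\le A^2j$ and $\mathbb Ee^{u(f-\mathbb Ef)}\le e^{u^2A^2j/2}$.

(b) Arrange $M$ slots in blocks. The light points occupy a uniform $L$-subset of the slots. An exchange changes $M'$ by at most $r$ and $\max(\beta,-1)$ by $O(1/n)$. This gives $\operatorname{Var}M'=O(L)$ and the bound on $\Pr(\beta<-1)$.

With $U=M'/(Mp^r)-1$, we have $\max(\beta,-1)=U+O(U^2)$, which has mean $O(L/n^2)$. The first exponential bound follows.

The number of discarded heavy points is $J=D-M'\le(r-1)L$. Given $M'$ with $\beta\ge-1$, we have $M'\ge bn$. By (a), $-\alpha$ then has the law of $\sum_{i=M'+1}^D(E_i-1)/i+O(L/n^2)$. The second exponential bound follows.

(c) By (a), $\mathbb EJ=(r-1)L+O(L^2/n)$. Given $J$, delete the $J$ heavy points one at a time in random order. Track the number of remaining formerly heavy points whose vertices have fewer than $k$ points. This count starts at $0$ and ends at $L'$.

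A deletion raises the count by $k-1$ if it hits a vertex with exactly $k$ points. This has conditional probability $\mu/d+O(L/n)$. It lowers the count by one if it hits a vertex with fewer points, which has conditional probability $O(L/n)$. Otherwise the count is unchanged. This proves the mean estimate and the domination.

The exchange bound gives $\operatorname{Var}(L'\mid J)=O(L)$. Since $\mathbb E[L'\mid J]$ is $k$-Lipschitz in $J$ and $\operatorname{Var}J=O(L)$, the variance bound follows. ∎

Part (c) uses only that the current partition is uniform.

## 4. Peeling as a perturbed recursion

Define
$$z_t=\bar y_0+\sum_{s<t}\ell_s,\qquad w_t=\ell_t-g(z_t)-\varepsilon,\qquad\text{so that}\qquad z_{t+1}=\Phi_{\varepsilon+w_t}(z_t).\tag{5}$$
Both sequences depend only on the hypergraph. The sequence $z_t$ is nondecreasing, and $z_{t+1}$ is $\mathcal F_t$-measurable. By (4),
$$w_t=W_t+g(y_t)-g(z_t).\tag{6}$$
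Fix a sufficiently large constant $B>|\bar y_0|$, and let $\tau=\inf\{t:z_t>B\}$, possibly infinite.

**Proposition 4.** *There is a constant $\eta_0>0$ for which the following hold.*

*(a) Wvhp, for all $t\le\tau$, we have $D_t\ge\eta_0n$, $z_t=O(1)$, and*
$$|w_t|+|y_t-z_t|+|\mu_t-1-g'(z_t)|=O(n^{-1/2}\log n).$$
*Also $\sup_{t\le\tau}(|w_t|+|y_t-z_t|+|\Gamma_t|)=O_P(n^{-1/2})$.*

*(b) Let $\omega(\delta)=\sup\{|w_s-w_t|:|z_s|,|z_t|\le\delta\}$. Wvhp, $\omega(\delta)=O(\sqrt{\delta/n}\log n)$ for all $\delta\in[n^{-1/3},B]$. For every sequence $\delta_n\to0$, $\omega(\delta_n)=o_P(n^{-1/2})$.*

*(c) If $\varepsilon\to0$, there are deterministic times $t_n$ such that $z_{t_n}\to0$ in probability and $Z_n:=\sqrt n\,w_{t_n}\Rightarrow N(0,\sigma^2)$. This holds for both $H^*$ and $H$.*

*Proof of (a) and (b).* Let $R$ be a random set of rounds with $\{t\in R\}\in\mathcal F_t$. Suppose $D_t\ge bn$ on $R$ and $\sum_{t\in R}\ell_t\le\delta$, where $n^{-1/3}\le\delta=O(1)$. At most $m$ rounds have $L_t>0$, and the others have $\alpha_t=\beta_t=0$. Apply the exponential supermartingale inequality with Lemma 3(b) and $|u|=K\sqrt{n/\delta}/(2C)$. For $1\le K\le\log n$ it gives
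$$\Pr\Big(\sup_j\Big|\sum_{t\in R,\,t<j}\alpha_t\Big|>K\sqrt{\delta/n}\Big)\le2e^{-bK^2}+me^{-bn}.\tag{7}$$
The same holds for $\beta_t$.

Put $x^-=x_*e^{-B-1}$ and $\eta_1=x^-q(x^-)/2$. Let $\tau_1$ be the first time that $z_t>B$ or $D_t<\eta_1n$. Then $\sum_{t<\tau_1}\ell_t=O(1)$. Apply (7) with $R=\{t<\tau_1\}$, together with (3) and the concentration of the gamma variable $x_0$. We find that
$$\sup_{t\le\tau_1}\big(|y_t-z_t|+|\Gamma_t|\big)$$
is $O_P(n^{-1/2})$, and is $O(n^{-1/2}\log n)$ wvhp.

If $\tau_1<\tau$, then wvhp $x_{\tau_1}\ge x^-$, so $D_{\tau_1}\ge D(x^-,x^-)\ge\eta_1n$. This contradicts the definition of $\tau_1$. Hence wvhp $\tau_1=\tau$, and $y_t,z_t$ are bounded up to and including time $\tau$. Part (a) now follows from (1), (2), (4), (6), (E1) and (E2).

For (b), apply (7) to
$$R=\{t:-\delta\le z_t\le z_{t+1}\le\delta,\ D_t\ge\eta_0n\}.$$
This bounds the oscillation of $\Gamma_t$ over the times with $|z_t|\le\delta$. The oscillation of $\rho(x_t,x_t)$ is bounded by (E2) for the first assertion and by (E1) for the second. At these times, wvhp, $|g(y_t)-g(z_t)|=O(\delta|y_t-z_t|)$. Take a union bound over dyadic $\delta$ for the first assertion, and take $\delta=\max(\delta_n,n^{-1/3})$ for the second. ∎

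*Proof of (c).* Let $\xi_s$ be the sequence $\bar x_s$ at $c=c_*$, so that $\xi_s\downarrow x_*$. Put
$$q_s=q(\xi_s),\qquad q_{-1}=1,\qquad \mathsf m_s=\xi_sq_{s-1},\qquad \mathsf d_s=\xi_sq_s.$$
For fixed $s$, part (a), (2) and (5) give $(x_s,M_s/n,D_s/n)\to(\xi_s,\mathsf m_s,\mathsf d_s)$ in probability.

Fix $t\ge1$. By (2), $\Gamma_0=-r\rho(x_0,\infty)$ and $\alpha_s=\rho(x_s,x_s)-\rho(x_{s+1},x_s)$. Therefore
$$W_t=r\rho(x_0,\infty)+r\sum_{s<t}\big[\rho(x_{s+1},x_s)-\rho(x_s,x_s)\big]-(r-1)\rho(x_t,x_t)-\sum_{s<t}\beta_s.$$

*The $\rho$ terms.* By (E1), we may replace each $x_s$ by $\xi_s$ and linearize the logarithms, at a cost of $o_P(n^{-1/2})$. For one Poisson process $N$, write $U_s=N(\xi_s)/\xi_s$ and $I_s=\mathbf 1\{N(\xi_s)\ge k\}$. The $\rho$ terms become the average of $n$ independent copies of $rS-(r-1)V$, where
$$S=U_0-1+\sum_{s<t}\frac{(U_{s+1}-U_s)I_s}{q_s},\qquad V=\frac{U_tI_t}{q_t}-1.$$
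By binomial thinning, $(U_s)$ is a martingale, and
$$\Sigma:=\operatorname{Var}S=\frac1{\mathsf m_0}+\sum_{s<t}\Big(\frac1{\mathsf m_{s+1}}-\frac1{\mathsf d_s}\Big)=\frac1{\mathsf m_t}-\sum_{s<t}\Big(\frac1{\mathsf d_s}-\frac1{\mathsf m_s}\Big)\le\frac1{\mathsf m_t}.\tag{8}$$
The Poisson identity $\operatorname{Cov}(N(x),f(N(x)))=x\frac{d}{dx}\mathbb Ef(N(x))$ gives
$$\chi:=\operatorname{Cov}(N(\xi_t),V)=1+\xi_tq'(\xi_t)/q_t.$$
For $s\le t$ we have $I_sI_t=I_t$ and $\mathbb E[U_s\mid N(\xi_t)]=1+(N(\xi_t)-\xi_t)/\xi_s$. It follows that
$$\operatorname{Cov}(S,V)=\chi\Sigma,\qquad \operatorname{Var}V=\frac1{q_t}-1+\frac{\chi}{\mathsf d_t}.$$

*The $\beta$ terms.* Consider step 1 of the construction when $M/n\to\mathsf m_s$ and $D/M\to p=q_s/q_{s-1}\in(0,1)$. Give the $M$ slots independent uniform marks, and declare the $D$ smallest heavy. Let $\hat p$ be the $D$th smallest mark. Let $F$ and $F_r$ be the empirical distribution functions of the marks and of the block maxima. Then
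$$\beta=\log\big(F_r(\hat p)/\hat p^{\,r}\big)-r\log\big(F(\hat p)/\hat p\big).$$
By Donsker's theorem we may replace $\hat p$ by $p$ and linearize. We obtain the centered average of $M/r$ independent copies of $p^{-r}\mathbf 1\{Y=r\}-Y/p$, where $Y\sim\mathrm{Bin}(r,p)$. Since $\mathsf m_sp=\mathsf d_s$ and $\mathsf m_sp^r=\mathsf m_{s+1}$, the variable $\sqrt n\,\beta_s$ is asymptotically centered normal with variance
$$\frac r{\mathsf m_s}\big(p^{-r}-1-r(p^{-1}-1)\big)=r\Big(\frac1{\mathsf m_{s+1}}-\frac1{\mathsf m_s}\Big)-r^2\Big(\frac1{\mathsf d_s}-\frac1{\mathsf m_s}\Big)>0.\tag{9}$$
Step 1 uses fresh randomness. So this convergence holds conditionally on the Poisson processes and all earlier draws. The limits of the $\beta_s$ are therefore independent of each other and of the limit of the $\rho$ terms.

*The total variance.* By (8) and (9), $\sqrt n\,W_t$ converges to a centered normal variable with variance
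$$\big(2r^2-2r(r-1)\chi\big)\Sigma+(r-1)^2\Big(\frac1{q_t}-1+\frac\chi{\mathsf d_t}\Big)-\frac{r(r-1)}{\mathsf m_t}-\frac1{c_*}.$$
As $t\to\infty$, we have $\chi\to r/(r-1)$ and $\mathsf m_t,\mathsf d_t\to x_*q(x_*)$. So this variance tends to $\sigma^2$. It is always at least the value of (9) at $s=0$, which shows $\sigma^2>0$.

Let $t_n\to\infty$ sufficiently slowly. Then $z_{t_n}\to0$ in probability and $\sqrt n\,W_{t_n}\Rightarrow N(0,\sigma^2)$. By (6), part (a) and $g'(0)=0$, we may replace $W_{t_n}$ by $w_{t_n}$.

*The simple model.* View $H^*$ as $m$ independent uniform $r$-tuples. Reject tuples that repeat a vertex or duplicate an earlier edge, and continue sampling until $m$ are accepted. This produces $H$, which differs from $H^*$ in $O_P(1)$ edges.

Whp all degrees in both hypergraphs are at most $\log n$. For fixed $t$, the counts $M_s,D_s$ with $s\le t$ therefore differ by at most $(\log n)^{O(1)}$ whp. Hence $z_t$ and $w_t$ differ by $o_P(n^{-1/2})$. This remains true at $t_n$ if $t_n$ grows slowly enough. ∎

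### Passage through the bottleneck

Suppose $\varepsilon\to0$, and put $\hat\varepsilon=\varepsilon+Z_n/\sqrt n$. Fix $\eta>0$ and write $a_\pm=\hat\varepsilon\pm\eta/\sqrt n$. By Proposition 4(b,c), there is a small constant $\delta>0$ such that, with probability at least $1-\eta-o(1)$,
$$\Phi_{a_-}(z_t)\le z_{t+1}\le\Phi_{a_+}(z_t)\qquad\text{whenever }|z_t|\le\delta.\tag{10}$$
By (5) and Proposition 4(a), whp $z_t$ first enters $[-\delta,\delta]$ at a point of $[-\delta,-\delta/2]$. It spends only $O_\delta(1)$ rounds outside $[-\delta,\delta]$ before $\tau$. Monotonicity and Lemma 2 then give
$$\pi\kappa a_+^{-1/2}-O_\delta(1)\le\tau\le\pi\kappa a_-^{-1/2}+O_\delta(1)\qquad\text{if }a_->0.\tag{11}$$

## 5. Peeling to an empty core

Put $Y=(1/k+0.01)\log n$. On $\{\tau<\infty\}$, let $\tau'=\inf\{t\ge\tau:d\,y_t>Y\}$.

**Lemma 5.** *On $\{\tau<\infty\}$, whp:*

- *$y_{t+1}=\Phi_\varepsilon(y_t)+O(n^{-0.01})$ for $\tau\le t<\tau'$;*
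- *$|\Gamma_t|\le n^{-0.01}$ for $\tau\le t\le\tau'$;*
- *$\tau'-\tau=\log\log n/\log d+O(1)$;*
- *$D_{\tau'-1}>0$ and $D_{\tau'+1}=0$.*

*In particular, the core is empty and $T=\tau+\log\log n/\log d+O(1)$.*

*Proof.* We first record four events that hold whp.

(i) *For $x_*e^{-Y/d}\le x\le x_*$, $\rho(x,x)=O(n^{-0.02})$.* In this range $D(x,x)$ has mean of order $nx^k$ and variance $O(nx^k)$. Also $nx^k\ge n^{0.48}$, because $d\ge2$ and $k/d\le3/2$. Apply Chebyshev's inequality on a geometric grid of ratio $1+n^{-0.02}$, and interpolate by monotonicity.

(ii) *No vertex has $k$ arrivals before time $n^{-1/k-0.005}$.* This is a union bound.

(iii) *For all $x\le x_*$, $D(x,x)\le nx^k\log^2n$.* Use (ii) for $x\le1/n$, and Markov's inequality on a dyadic grid otherwise.

(iv) *Among the first $\log n$ rounds starting at $\tau$, each round with $M_tp_t^r\ge n^{1/5}$ has $|\alpha_t|+|\beta_t|\le n^{-0.02}$.* By Lemma 3(a) and Chebyshev's inequality, each such round fails with conditional probability $O(n^{0.04-1/5})$.

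Now argue by induction over these rounds. Suppose $\tau\le t<\tau'$ and $|\Gamma_t|\le n^{-0.01}$. By (4) and (i), $\ell_t=g(y_t)+\varepsilon+O(n^{-0.01})$. Hence $p_t^{r-1}\asymp x_t^{d-1}$. The definition of $\Gamma_t$ gives $M_t\asymp nx_t^{r/(r-1)}$. Since $r/(k(r-1))\le3/4$,
$$M_tp_t^r\asymp nx_t^{dr/(r-1)}\ge b\,n^{1/4-0.02}.$$
So (iv) applies. Now (3) gives the stated recursion for $y_{t+1}$, and
$$|\Gamma_{t+1}|\le|\Gamma_\tau|+O(n^{-0.02}\log n)\le n^{-0.01}.$$
In particular $y_{t+1}=dy_t+O(1)$, with a constant independent of $B$. As $B$ is large and $B-1\le y_\tau=O(1)$, we get $y_{\tau+j}\asymp d^j$. The induction therefore reaches $\tau'$ after $\log\log n/\log d+O(1)$ rounds, and $D_{\tau'-1}>0$.

Finally, take $t=\tau'$ and suppose $D_t>0$. By (iii) and the bound on $\Gamma_t$,
$$x_tp_t^{r-1}\le n^{o(1)}x_t^d\le n^{-1/k-0.01+o(1)}.$$
Lemma 3(a) gives
$$\mathbb E\big[x_{t+1}\mathbf 1\{M_{t+1}>0\}\mid\mathcal F_t\big]\le\frac{2x_t\,\mathbb E[M_{t+1}\mid\mathcal F_t]}{D_t}\le2x_tp_t^{r-1}.$$
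So whp $M_{t+1}=0$ or $x_{t+1}\le n^{-1/k-0.005}$. By (ii), $D_{t+1}=0$ in both cases. ∎

### Proof of Theorem 1(a,b)

Let $u_t^\pm$ be the orbits of $\Phi_{\varepsilon\pm K/\sqrt n}$ started at $\bar y_0$. Consider the event $\sup_{t\le\tau}|w_t|\le K/\sqrt n$, whose probability is arbitrarily close to one for large $K$. On it, (5) and monotonicity give $u_t^-\le z_t\le u_t^+$ for $t\le\tau$. By Lemma 2,
$$\tau=\pi\kappa\varepsilon^{-1/2}+O(1+Kn^{-1/2}\varepsilon^{-3/2}).$$
(If $\varepsilon$ is bounded away from zero, both $\tau$ and the main term are $O(1)$.) Lemma 5 now proves the first claim of (a). For the second, let $K\to\infty$ slowly.

Under the hypotheses of (b), expand (11) around $\varepsilon$, apply Lemma 5, and let $\eta\to0$. This gives
$$\sqrt{n\varepsilon^3}\,(T-\bar T)=-\tfrac12\pi\kappa Z_n+o_P(1).$$
Proposition 4(c) completes the proof. ∎

### Proof of Theorem 1(c)

*Step 1: the labels follow the deterministic recursion.* Work on the same event as above. Put $\Delta_t=u_t^+-u_t^-$ and $v_t=u_{t+1}^+-u_t^+\ge\varepsilon$. Convexity of $g$ gives
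$$\Delta_{t+1}\le(1+g'(u_t^+))\Delta_t+2K/\sqrt n,\qquad v_{t+1}\ge(1+g'(u_t^+))v_t.$$
Dividing and summing yields
$$\frac{\Delta_\tau}{v_\tau}\le\frac{2K\tau}{\varepsilon\sqrt n}=O(Kn^{-1/2}\varepsilon^{-3/2})=o(1/\log n).$$
Since $z_\tau=O(1)$ and $g$ is Lipschitz, $v_\tau=O(1+\Delta_\tau)$. Hence $\Delta_\tau=o(1/\log n)$.

Both $z_\tau$ and $\bar y_\tau$ lie in $[u_\tau^-,u_\tau^+]$, so $y_\tau-\bar y_\tau=o_P(1/\log n)$. The map $\Phi_\varepsilon$ is $d$-Lipschitz, and $d^{\tau'-\tau}=O(\log n)$. Lemma 5 therefore gives
$$\max_{\tau\le s\le\tau'}|x_s/\bar x_s-1|=o_P(1).\tag{12}$$

*Step 2: the limit in $H^*$.* It suffices to consider sequences $t=t(n)$ with $n\bar x_t^k/k!\to\Lambda\in[0,\infty]$. Whp, $T\le t+1$ holds exactly when $D_t=0$. By (2), this means that no vertex has $k$ arrivals before $x_t$.

If $\Lambda=0$, then whp $t\ge\tau$. If $t>\tau'$, then $D_t=0$ by Lemma 5. Otherwise $x_t\le2\bar x_t$ whp, and whp no vertex has $k$ arrivals by time $2\bar x_t$. So $D_t=0$ whp.

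If $\Lambda>0$, then whp $t\le\tau'$. This is because $\bar y_t\le k^{-1}\log n+O(1)$, whereas $\bar y_{\tau'+1}\ge Y-O(1)$.

If $\Lambda=\infty$, then whp either $t<\tau$ or $x_t\ge\bar x_t/2$. In both cases $D_t>0$ whp.

If $0<\Lambda<\infty$, let $\mathcal A$ be the event that no vertex has $k$ arrivals before $\bar x_t$. By (12), $\mathcal A$ differs from $\{D_t=0\}$ by an event of probability $o(1)$. Moreover,
$$\Pr(\mathcal A)=\big(1-\Pr(\mathrm{Po}(\bar x_t)\ge k)\big)^n\to e^{-\Lambda}.$$

*Step 3: conditioning on simplicity.* Only the case $0<\Lambda<\infty$ needs an argument. Put $s=t-1$. For $j=0,1,2$ we have $\bar x_{t-j}\asymp n^{-1/(kd^j)}$, and (12) applies at these three times.

Given $\mathcal F_s$, the remaining labels are uniform on $(0,x_s)$. Whp all degrees are at most $\log n$ and $\bar x_t/x_s\le n^{-b}$. In that case
$$\Pr(\mathcal A\mid\mathcal F_s)=\exp\Big(-(1+o(1))(\bar x_t/x_s)^k\sum_v\binom{N_v(x_s)}k\Big).$$
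For bounded $x$, the sum $\sum_v\binom{N_v(x)}k$ has mean $nx^k/k!$ and variance $O(nx^k)$. It is also monotone in $x$. So (12) gives $\Pr(\mathcal A\mid\mathcal F_s)\to e^{-\Lambda}$ in probability.

Let $Q$ count the pairs of points of $H_s$ that share a vertex. Uniformity of the partition gives
$$\Pr(H_s\text{ is not simple}\mid\mathcal F_s)=O(Q/M_s+Q^2/M_s^2).$$
Whp,
$$Q\le\sum_v\binom{N_v(2\bar x_s)}2\mathbf 1\{N_v(2\bar x_{s-1})\ge k\},$$
and the right side has mean $O(n\bar x_s^2\bar x_{s-1}^{k-2})$. Also whp $M_s\asymp n\bar x_s^{r/(r-1)}\asymp n\bar x_s\bar x_{s-1}^{k-1}$. Thus $Q/M_s=o_P(1)$, and $H_s$ is simple whp.

Blocks with the same vertex set are deleted in the same round. So simplicity of $H^*$ agrees with an $\mathcal F_s$-measurable event, up to probability $o(1)$. It follows that $\Pr(\mathcal A\mid H^*\text{ simple})\to e^{-\Lambda}$.

*Step 4: two values.* Let $t$ be the first index with $n\bar x_t^k\le\log n$. Then $n\bar x_{t+1}^k=O(n(\log n/n)^d)\to0$. Hence $T\in\{t+1,t+2\}$ whp. ∎

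## 6. Peeling to a nonempty core

Write $z_\infty=\lim_t z_t$.

**Lemma 6.** *Suppose $\varepsilon\sqrt n$ converges to a real number or to $-\infty$. Put $\lambda=\max(|\varepsilon|,n^{-1/2})^{1/2}$, and fix $b_0>0$. On the event $\mathcal E=\{z_\infty\le-b_0\lambda\}$,*
$$T=\frac{\log(n\lambda^3)}{-\log(1+g'(z_\infty))}+O_P(1/\lambda).$$

*Proof.* On $\mathcal E$ we have $\tau=\infty$, so Proposition 4 applies at all times. Constants may depend on $b_0$.

*Step 1: reaching order $n\lambda^2$ light points.* Fix a sufficiently small $\eta>0$, and let $\theta=\min\{t:\ell_t\le\eta\lambda^2\}$. Whp $\theta\ge1$, since $\ell_0$ is bounded below.

On $\mathcal E$, with probability arbitrarily close to one, $|\varepsilon+w_t|\le K_0\lambda^2$ for all $t$, where $K_0$ is a large constant. Then $\ell_t\ge\max(\eta\lambda^2,g(z_t)-K_0\lambda^2)$ for $t<\theta$. Fact (D) gives $\theta=O_P(1/\lambda)$.

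By (5) and convexity,
$$\ell_\theta\ge(1+g'(z_{\theta-1}))\ell_{\theta-1}-|w_\theta-w_{\theta-1}|.$$
The last term is $o_P(\lambda^2)$. If $\varepsilon\sqrt n\to-\infty$, this follows from Proposition 4(a). Otherwise $g(z_\theta)=\ell_\theta-\varepsilon-w_\theta=o_P(1)$. Then $z_\theta$ is $o_P(1)$, and so is $z_{\theta-1}$ by (5), so Proposition 4(b) applies. Hence $L_\theta\asymp n\lambda^2$ whp on $\mathcal E$.

*Step 2: geometric decay.* Call time $t$ *regular* if
$$z_t\le-b_0\lambda,\qquad D_t\ge\eta_0n,\qquad|\mu_t-1-g'(z_t)|\le n^{-1/3}.$$
Regularity is $\mathcal F_t$-measurable, and whp on $\mathcal E$ all times are regular. Condition on $\mathcal F_\theta$ with $L_\theta\asymp n\lambda^2$. For $t\ge\theta$, put
$$\nu_t=\frac{\mathbb E[L_{t+1}\mid\mathcal F_t]}{L_t},\qquad A_t=L_\theta\prod_{\theta\le s<t}\nu_s,\qquad X_t=\frac{L_t}{A_t}.$$
Fix a large $K$. Let $\theta'$ be the first $t\ge\theta$ such that $t$ is irregular, or $X_t\notin(1/2,2)$, or $A_t\le K/\lambda$.

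For $\theta\le t<\theta'$, induction and Lemma 3(c) give $L_t\le2L_\theta$ and
$$\nu_t=1+g'(z_t)+O(\ell_t+n^{-1/3})\in[b,\,1-b\lambda].\tag{13}$$
Here we used $\ell_t=O(\eta\lambda^2)$, the smallness of $\eta$, and $n^{-1/3}=o(\lambda)$. In particular, $\theta'-\theta=O(\lambda^{-1}\log n)$.

The process $X$, stopped at $\theta'$, is a martingale started at $1$. By Lemma 3(c) and (13), its conditional variances sum to at most
$$C\sum_{\theta\le t<\theta'}\frac1{A_t}\le\frac{C\lambda}K\sum_{j\ge0}(1-b\lambda)^j=O(1/K).$$
So it leaves $(1/2,2)$ with probability $O(1/K)$. Recall that $n\lambda^3\to\infty$. On $\mathcal E$, outside an event of probability $O(1/K)+o(1)$, we therefore have
$$bK/\lambda\le A_{\theta'}\le K/\lambda,\qquad0<L_{\theta'}\le2K/\lambda.\tag{14}$$

*Step 3: extinction.* At a regular time with $L_t\le\lambda^{-1}\log n$, we have $\mu_t+C\ell_t\le1$. While these conditions hold, Lemma 3(c) dominates $(L_t)_{t\ge\theta'}$ by a critical Galton–Watson process. Its offspring law is $(k-1)\mathrm{Bin}(r-1,1/d)$, and it has at most $2K/\lambda$ ancestors.

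By the maximal inequality, this process whp never exceeds $\lambda^{-1}\log n$. By Kolmogorov's estimate, each ancestor's line survives $j$ generations with probability $O(1/j)$. Thus
$$T=\theta'+O_P(1/\lambda),\qquad z_\infty-z_{\theta'}=O_P\Big(\frac{\log n}{n\lambda^2}\Big)=o_P(n^{-1/3}).$$

*Step 4: the length of Step 2.* For $\theta\le t<\theta'$, we have $\ell_t=O(A_t/n)=O(\lambda^2(1-b\lambda)^{t-\theta})$. Summing gives
$$z_\infty-z_t=O\big(\lambda(1-b\lambda)^{t-\theta}+n^{-1/3}\big).$$
Take logarithms in (13) and sum. Since $n^{-1/3}\lambda^{-1}\log n\to0$,
$$\log(A_{\theta'}/L_\theta)=(\theta'-\theta)\log(1+g'(z_\infty))+O(1).$$
By (14), the left side is $-\log(n\lambda^3)+O_K(1)$. Also $-\log(1+g'(z_\infty))\ge b\lambda$. Solve for $\theta'-\theta$ and combine with Steps 1 and 3. As $K$ can be arbitrarily large, the lemma follows. ∎

For $a<0$, let $\zeta(a)$ be the negative solution of $g(y)=-a$. It is a fixed point of $\Phi_a$ and increases with $a$. For bounded $a$, Lemma 1 gives
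$$|\zeta(a)|\asymp-\log(1+g'(\zeta(a)))\asymp|a|^{1/2},\qquad\zeta'(a)\asymp|a|^{-1/2}.$$
More precisely, as $a\uparrow0$,
$$-\log(1+g'(\zeta(a)))\sim2\sqrt{|a|}/\kappa.\tag{15}$$

### Proof of Theorem 3

We have $\zeta(\varepsilon)=\log(x_*/x_c)$, and $\phi=1+g'(\zeta(\varepsilon))$ by (1). Since $x_c=rc\,q(x_c)^{r-1}<rc$, the starting point $\bar y_0$ lies below $\zeta(\varepsilon)$.

Suppose $\sup_{t\le\tau}|w_t|\le K/\sqrt n$. Monotonicity gives $z_t\le\zeta(\varepsilon+K/\sqrt n)<0$ for all $t$. Eventually $\ell_t=0$, so (5) gives
$$z_\infty=\zeta\big(\varepsilon+O(K/\sqrt n)\big)=\zeta(\varepsilon)+O\big(Kn^{-1/2}|\varepsilon|^{-1/2}\big).$$
Apply Lemma 6. Replacing $z_\infty$ by $\zeta(\varepsilon)$ changes its main term by $O(Kn^{-1/2}|\varepsilon|^{-3/2}\log n)$. ∎

### Proof of Theorem 2

By Proposition 4(c), $G_n:=\sqrt n\,\hat\varepsilon\Rightarrow G$ in the simple model. Fix $\eta>0$ and work on the event (10).

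If $G_n>2\eta$, then (11) and Lemma 5 show that whp the core is empty and
$$\pi\kappa(G_n+\eta)^{-1/2}-o(1)\le T/n^{1/4}\le\pi\kappa(G_n-\eta)^{-1/2}+o(1).$$

If $G_n<-2\eta$, then whp $z_t$ enters $[-\delta,\delta]$ below $\zeta(a_+)$. By (10) it never exceeds this fixed point. So $\tau=\infty$, and the core is nonempty by Proposition 4(a). Since eventually $z_{t+1}=z_t$, (10) also gives $\zeta(a_-)\le z_\infty\le\zeta(a_+)$.

Here $\log(n\lambda^3)=\frac14\log n+O(1)$. By Lemma 6 and (15), $T/(n^{1/4}\log n)$ lies between the two values $\frac\kappa8(|G_n|\pm\eta)^{-1/2}$, up to $o_P(1)$.

Let $\eta\to0$. Since $G$ has no atom at zero, the theorem follows. ∎

## 7. The slowest density

We prove Theorem 4. Put $\lambda=n^{-1/3}\log n$ and $j_0=\lceil1/\lambda\rceil$.

Peeling is monotone: if $F\subseteq F'$, then $F_t\subseteq F'_t$ for all $t$. So Theorem 1 handles all $m\le c_*n/2$ at once. For $c_*/2\le m/n\le c_1$ we prove wvhp statements about a single hypergraph, and then take a union bound over $m$.

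### Two branching-process estimates

For a constant $C'$, let $(Y_j)$ be a Galton–Watson process with one ancestor and offspring law
$$(k-1)\,\mathrm{Bin}\big(r-1,(1+C'\lambda)/d\big).\tag{16}$$

**(G1)** $\Pr(Y_{j_0}>0)=O(\lambda)$.

An individual has at least two children with probability bounded below. So the survival probabilities satisfy $s_{j+1}\le(1+C'\lambda)s_j-bs_j^2$. This gives $1/s_{j+1}\ge1/((1+C'\lambda)s_j)+b/2$, and iteration proves (G1).

**(G2)** Wvhp, $Y_j\le\lambda^{-1}\log^2n$ for all $j\le j_0$.

By Hoeffding's lemma, $\psi_j=\log\mathbb Ee^{b\lambda Y_j}$ satisfies $\psi_{j+1}\le(1+C'\lambda)\psi_j+C\psi_j^2$. For small $b$, induction gives $\psi_j\le\lambda$ for $j\le j_0$. Markov's inequality proves (G2).

### Upper bound

We count the rounds with $L_t>0$ in four ranges. In the martingale and domination arguments, we stop at the first failure of the wvhp bounds in Proposition 4(a).

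*Range 1: $z_t\le-\lambda$.* Lemma 3(c) gives $\mathbb E[L_{t+1}\mid\mathcal F_t]\le L_te^{-b\lambda+C\ell_t}$. Hence $L_te^{b\lambda t-Cz_t}$, stopped on leaving this range, is a supermartingale. By Markov's inequality, wvhp the range contains at most $\lambda^{-1}\log^2n$ rounds with $L_t>0$.

*Range 2: $-\lambda<z_t<\lambda$.* All but at most one of these rounds also have $z_{t+1}\le\lambda$. Over those rounds $\sum\ell_t\le2\lambda$, so $\sum L_t=O(n\lambda)$. Thus only $O(n\lambda^2)$ of them have $L_t>1/\lambda$.

In those rounds $\mu_t+C\ell_t\le1+C'\lambda$, so $L_t$ is dominated by a branching process with law (16). Start from any such round with $L_t\le1/\lambda$. By (G1), with conditional probability at least $(1-O(\lambda))^{1/\lambda}\ge b$, the process dies or leaves the range within $j_0$ rounds. Hence wvhp only $O(\lambda^{-1}\log^2n)$ rounds in this range have $0<L_t\le1/\lambda$.

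*Range 3: $\lambda\le z_t\le B$.* We claim that wvhp $\ell_t\ge bz_t^2$ throughout this range. Choose a constant $b_1\in(0,1)$ with $g(\pm b_1\delta)\le g(\delta)/2$ for all $\delta\in(0,B]$. Put $\delta=z_t$.

If $|z_s|\le b_1\delta$ for some $s$, then
$$\ell_t\ge\ell_t-\ell_s\ge g(\delta)/2-\omega(\delta)\ge b\delta^2.$$
The last step uses Proposition 4(b) and $\sqrt{\delta/n}\log n=o(\delta^2)$.

Otherwise there are two cases. If $z_0>0$, then $\varepsilon$ is bounded below by a positive constant. If not, the sequence jumps over $[-b_1\delta,b_1\delta]$ at some time $s$, and
$$\varepsilon+w_s=z_{s+1}-\Phi_0(z_s)\ge b_1\delta.$$
Since $\sup_{s\le\tau}|w_s|=o(\lambda)$ wvhp, both cases give $\ell_t\ge\varepsilon+w_t\ge b\delta$. This proves the claim.

By (D), this range contains $O(1/\lambda)$ rounds. The claim also shows that wvhp
$$\tau<\infty\quad\text{or}\quad z_\infty<\lambda.\tag{17}$$

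*Range 4: $t\ge\tau$.* Fix $\varrho$ with $1/(r-1)<\varrho<k/r$. For a small constant $\delta_0$, whp every set of $v$ vertices of $H(\lfloor c_1n\rfloor)$, with $1\le v\le\delta_0n$, spans fewer than $\varrho v$ edges. Indeed, the failure probability is at most
$$\sum_{v\le\delta_0n}\binom nv\binom{\lfloor c_1n\rfloor}{\lceil\varrho v\rceil}\Big(\frac vn\Big)^{r\lceil\varrho v\rceil}\le\sum_{v\le\delta_0n}\Big(C(v/n)^{(r-1)\varrho-1}\Big)^v=o(1).$$
This single event covers all $m\le c_1n$. On it, once at most $\delta_0n$ vertices remain, each round keeps at most a fraction $r\varrho/k<1$ of them.

If $B$ is large and $\tau<\infty$, then wvhp $H_{\tau+1}$ has at most $D_\tau\le\delta_0n$ vertices. This follows from $y_\tau\ge B-1$ and (E2). The hypergraph is then empty after $O(\log n)$ more rounds.

Adding the four ranges, whp for all $m\le c_1n$,
$$T(H(m))=O(n\lambda^2+\lambda^{-1}\log^2n)=O(n^{1/3}\log^2n).$$

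### Lower bound

We claim that wvhp, if $\tau=\infty$, then the core $\mathcal K$ has the following property: for every edge $e$ of $\mathcal K$, the hypergraph $\mathcal K-e$ is nonempty after $j_0$ rounds of peeling.

Condition on $\mathcal F_t$ at the first time that $L_t=0$. By (17) and Proposition 4(a), we may assume $D_t\ge\eta_0n$ and $\mu_t\le1+O(\lambda)$. The points of $\mathcal K$ are uniformly partitioned. Fix one point, and expose and delete its block. The remaining partition is uniform, and there are $O(1)$ light points.

Now peel this hypergraph. As long as at most $n\lambda$ points have been deleted and $L\le n\lambda$, we have $\mu+C\ell\le1+C'\lambda$. So Lemma 3(c) dominates the numbers of light points by a branching process with law (16) and $O(1)$ ancestors.

A round deletes at most $rL$ points. By (G2), wvhp the first $j_0$ rounds delete only $O(\lambda^{-2}\log^2n)=o(n\lambda)$ points, and the domination remains valid throughout. A union bound over the initial point proves the claim.

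By Theorem 1 and the proof of Theorem 3, whp $c_*n/2<m_*\le c_1n$. The hypergraph $H(m_*)$ has $\tau=\infty$, since otherwise Range 4 would make its core empty. Its last edge $e$ lies in its core $\mathcal K$, and $\mathcal K-e\subseteq H(m_*-1)$.

By the claim and monotonicity, $H(m_*-1)$ is nonempty after $j_0$ rounds, although its core is empty. Therefore $T(H(m_*-1))\ge j_0\ge n^{1/3}/\log n$. ∎
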